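\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{invariant}[theorem]{Invariant}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\load}{\mathrm{load}}
\newcommand{\price}{\mathrm{price}}
\newcommand{\last}{\mathrm{end}}
\newcommand{\Query}{\textsc{Query}}

\title{Dynamic Deterministic Constant-Approximate\\ Distance Oracles without Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haeupler, Long and Saranurak (FOCS 2024) proved that a weighted undirected graph under edge insertions and deletions admits a deterministic distance oracle with $2^{\poly(1/\eps)}$ approximation and $O(n^{\eps})$ worst-case update time. Their proof builds a dynamic theory of length-constrained expanders on top of static algorithms for length-constrained flows, decompositions and routing.

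We give a short, self-contained proof of this theorem, including its path-reporting guarantees, that uses neither expanders nor flows. It also improves the query time from $O(\log\log n/\eps^{4})$ to $O(1/\eps^{3})$. The main new tool is a static low-congestion spanner, obtained by making the names of the two endpoints of each edge agree one digit at a time.
\end{abstract}

\section{Introduction}

A \emph{fully dynamic distance oracle} maintains an undirected graph $G$ with edge lengths under edge insertions and deletions. It has \emph{approximation} $A$ if it answers a query $(u,v)$ with a number between $\dist_G(u,v)$ and $A\cdot\dist_G(u,v)$. Its update time is \emph{worst-case} if the bound applies to each update, and \emph{amortized} if it applies only on average. We consider oracles with constant approximation and update time $n^{\eps}$, for an arbitrarily small constant $\eps>0$.

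\paragraph{Constant Approximation.}
This trade-off was first reached by randomized algorithms with amortized bounds against an oblivious adversary, for deletions only \cite{Che18} and later for general updates \cite{FGNS23}. The deterministic oracle of Chuzhoy and Zhang \cite{CZ23} is amortized and has approximation $(\log\log n)^{2^{O(1/\eps^3)}}$. Haeupler, Long and Saranurak \cite{HLS24} obtained constant approximation deterministically and in the worst case. To our knowledge, theirs is the only proof of this result. It passes through local length-constrained flows, dynamic routers, two kinds of dynamic length-constrained expander decomposition, an expander hierarchy, and a stack of length-reducing emulators. It also imports static algorithms for length-constrained flows, expander decomposition and expander routing.

\paragraph{Simpler Algorithms.}
Other approaches are known when approximation $n^{o(1)}$ is acceptable. Kyng, Meierhans and Probst Gutenberg \cite{KMP24} achieve worst-case update time with a hierarchy of vertex sparsifiers, built from low-stretch trees and an expander-based dynamic spanner. Kyng, Meierhans and Z\"ocklein \cite{KMZ25a} remove the expanders by running a greedy spanner algorithm on a recursive oracle. Their bounds are amortized, and the approximation is raised to a power at each level of their recursion. This leaves a natural question.

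\begin{question}\label{q:main}
Is there an elementary deterministic oracle with $2^{\poly(1/\eps)}$ approximation and $n^{\eps}$ worst-case update time?
\end{question}

\paragraph{Our Result.}
We answer Question~\ref{q:main} positively.

\begin{theorem}\label{thm:main}
Let $G$ be an $n$-vertex undirected graph with polynomially bounded positive integer edge lengths that undergoes edge insertions and deletions. Let $m_0$ be its initial number of vertices and edges. For every $\eps\in[1/\log^{1/10}n,\,1]$, there is a deterministic distance oracle for $G$ with approximation $2^{O(1/\eps^{7})}$, initialization time $O(m_0n^{\eps})\le O(m_0^{1+\eps})$, worst-case update time $O(n^{\eps})$, and query time $O(1/\eps^{3})$.
\end{theorem}

This is the main theorem of \cite{HLS24} with a faster query; see Table~\ref{tab:compare}. Theorem~\ref{thm:detailed} adds path reporting and matches the detailed version \cite[Theorem~12.1]{HLS24}. The only tools we use without proof are textbook ones: Dijkstra's algorithm, greedy hitting sets, and heavy-path decomposition.

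\begin{table}[h]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & Approximation & Update & Query & Worst-case? & Expander-free?\\
\hline\hline
\cite{KMP24} & $n^{o(1)}$ & $n^{o(1)}$ & $O(\log^2 n)$ & yes & no\\ \hline
\cite{KMZ25a} & $n^{o(1)}$ & $n^{o(1)}$ & $\log^{O(1)}n$ & no & yes\\ \hline
\cite{HLS24} & $2^{\poly(1/\eps)}$ & $n^{\eps}$ & $O(\log\log n/\eps^4)$ & yes & no\\ \hline
\textbf{This paper} & $2^{\poly(1/\eps)}$ & $n^{\eps}$ & $O(1/\eps^3)$ & yes & yes\\ \hline
\end{tabular}
\caption{Deterministic fully dynamic distance oracles.}\label{tab:compare}
\end{table}

\subsection{Our Techniques}

We list the components of the proof together with their origins.

\paragraph{Vertex Sparsifiers with Low Recourse.}
The outer framework is that of \cite{KMP24}, which builds on the pivots of Thorup and Zwick \cite{TZ05} and the static sparsifier of Andoni, Stein and Zhong \cite{ASZ20}. From it we take the hierarchy of sparsifiers, the rule that endpoints of updated edges become terminals, and the reduction to short paths between nearby pivots. Our contribution is a direct way to maintain one level of this hierarchy with constant stretch.

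\paragraph{Low-Congestion Spanners by Digit Fixing.}
We need a sparse subgraph in which all other edges have short detours, with few detours through any one vertex. Earlier fast deterministic constructions use expanders or routers \cite{BCK+23,CP25}, or a dynamic distance oracle \cite{KMZ25a,KMZ25b}. Section~\ref{sec:spanner} gives a one-page construction, which we believe is new. One round of it resembles the 3-spanner of Grossman and Parter \cite{GP17} (see also \cite{BSS22}), where a vertex keeps one neighbor in each bucket of vertices. Congestion is controlled by exponential prices, as in online load balancing \cite{AAF+97}.

\paragraph{Shortcuts and Repair.}
In place of the low-stretch trees and vertex splits of \cite{KMP24}, we use one static family of paths, cut out of sparse neighborhood covers \cite{ABCP98}. After a batch of updates, we project the broken routes onto the few touched vertices and sparsify them again. This repair strategy comes from the dynamic spanner of Chen et al.\ \cite{CKL+22}.

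\paragraph{Standard Reductions.}
As in \cite{HLS24}, we first handle a few batches of updates and then apply the reduction of \cite{NSW17,JS21} to get worst-case bounds. We prove the version we need using path copying \cite{DSST89}. The reduction for reporting simple paths is due to Chuzhoy \cite{Chu21}, and we follow its presentation in \cite{HLS24}.

\paragraph{Organization.}
Section~\ref{sec:overview} is an overview and Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:spanner} and~\ref{sec:shortcuts} contain two independent static tools. Section~\ref{sec:sparsifier} combines them into a dynamic vertex sparsifier, and Section~\ref{sec:oracle} derives the oracle.

\section{Overview}\label{sec:overview}

Assume that the graph has small degree and that the updates arrive in $O(1/\eps)$ batches. We may spend $n^{O(\eps)}$ time per edge of a batch.

\paragraph{From Vertex Sparsifiers to Distance Oracles.}
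Choose about a $1/k$ fraction of the vertices as terminals, so that each vertex $x$ has at most $k$ vertices closer to it than its nearest terminal $p(x)$. A query $(u,v)$ can either be answered from the small ball around $u$, or be replaced by $(p(u),p(v))$ at the loss of a constant factor. So it suffices to maintain a smaller graph $H$ that approximates the distances between terminals, and to recurse on $H$.

The time per change may be polynomial in $k$, because it only adds up over the levels. The number of changes to $H$ per change to $G$ multiplies over the levels, so it must be much smaller than $k$.

\paragraph{Demands and Routes.}
A path between terminals splits into segments, each leading from a vertex $x$ to the first vertex $y$ outside the ball of $x$. We call such a segment a \emph{demand}, and we store for it a \emph{route}, which is a short walk from $p(x)$ to $p(y)$ in $H$. We keep two kinds of congestion low. First, each edge of $H$ stands for a path in $G$, and very few of these paths share an edge. Hence a deletion destroys very few edges of $H$. Second, not too many routes share a vertex, so we have time to visit all broken routes.

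\paragraph{Repair.}
A batch touches a small set $X$ of vertices of $H$. Each endpoint of a demand that needs a new route can reach $X$ along surviving parts of the old routes. So these demands behave like a dense graph on $X$, and it is enough to add a spanner of this graph to $H$. The spanner has size close to $|X|$, however many routes were broken. Because it has low congestion, the next batch can be repaired in the same way. Each batch costs a constant factor in stretch.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graph Notation}

The input graph is simple and its vertices have names in $\{0,\dots,n-1\}$. All auxiliary graphs have the vertex set $V=\{0,\dots,n^3-1\}$ and at most $n^3$ edges, which may be parallel. All edge lengths are positive integers bounded by $n^{O(1)}$. Isolated vertices need no initialization. We work on a word RAM with $O(\log n)$-bit words.

A walk $W$ has $|W|$ edges and length $\ell(W)$. We write $W^{-1}$ for its reversal and $W\circ W'$ for concatenation. A family of walks, possibly with repetitions, has \emph{congestion} at most $K$ if each vertex lies on at most $K$ of its members.

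\subsection{The Online-Batch Dynamic Setting}

In this setting a graph starts with no edges and receives at most $t$ \emph{batches}, one after another. A batch $\pi$ is a set of $|\pi|$ edge deletions and insertions. The time bounds must hold for each batch separately. The \emph{recourse} of a maintained graph is the number of its edges that are deleted or inserted in response to a batch.

\subsection{Global Parameters}

We prove time bounds of the form $n^{O(\eps)}$ and rescale $\eps$ at the end. We may thus assume that $1/\eps$ is an integer, that $\eps=\Omega(1/\log^{1/10}n)$, and that $n$ is sufficiently large. Set
\[
b=\lceil n^{\eps^4}\rceil,\qquad s=3/\eps^4,\qquad L=1/\eps^2,\qquad k=b^{8L}=n^{\Theta(\eps^2)},\qquad t=2/\eps+1 .
\]
Since $b^s\ge n^3$, each vertex of $V$ has an $s$-digit name in base $b$. The parameter $L$ is the number of levels, $k$ is the ball size, and $t$ is the number of batches. Our assumptions give $s,L,t\le\log n$ and
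\begin{equation}\label{eq:params}
\log^{O(1)}n\le b,\qquad (\log n)^{O(s)}\le k,\qquad 2^{O(1/\eps^8)}\le n^{\eps},\qquad k^{O(t)}=n^{O(\eps)}.
\end{equation}

\section{Low-Congestion Spanners by Digit Fixing}\label{sec:spanner}

This section proves our main tool. It may help to think of each walk as a single edge on a first reading.

\begin{theorem}[Low-Congestion Spanners]\label{thm:spanner}
Let $\mathcal W$ be a family of walks on $V$ with congestion at most $K$, all of whose endpoints lie in a set $X$. We can select at most $sb|X|$ of these walks, called \emph{leaders}, and compute a \emph{detour} for every $W\in\mathcal W$, such that:
\begin{enumerate}
\item the detour of $W$ joins the endpoints of $W$ and is a concatenation of fewer than $2^s$ leaders, each taken in either direction;
\item the detours have congestion at most $K\cdot O(\log n)^{s}$.
\end{enumerate}
The running time is $k^{O(1)}\sum_{W\in\mathcal W}(|W|+1)$.
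\end{theorem}

The leaders are chosen by the following lemma.

\begin{lemma}\label{lem:balance}
Suppose a family of walks with congestion at most $K$ is partitioned into groups of size at most $K$. In near-linear time we can pick one walk from each group so that, for every vertex $v$, the groups whose picked walk contains $v$ have total size $O(K\log n)$.
\end{lemma}

\begin{proof}
Process the groups one by one. Each vertex $v$ has a load, initially zero, and $\price(v)=2^{\lfloor\load(v)/(5K)\rfloor}$. The price of a walk is the sum of the prices of its distinct vertices. From a group of size $g$, pick the cheapest walk. For each vertex $v$ on it, \emph{pay} $g\cdot\price(v)$ to $v$ and then add $g$ to $\load(v)$.

Let $\price^*$ denote the final prices. The payment for a group is at most the sum of the current prices of its walks. Prices only rise and the congestion is at most $K$, so the total payment is at most $K\sum_{v\in V}\price^*(v)$.

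Let $V^+$ be the set of vertices with final price above $1$, and let $v\in V^+$ have final price $2^a$. Its load crossed the interval $[5K(a-1),5Ka)$ in increments of at most $K$. So at least $4K$ units of load were added at price $2^{a-1}$, and $v$ was paid at least $2K\cdot\price^*(v)$. Therefore
\[
2K\sum_{v\in V^+}\price^*(v)\le K\sum_{v\in V^+}\price^*(v)+K|V| .
\]
Hence every price is at most $|V|=n^3$, and every load is $O(K\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spanner}]
Orient each walk $W$, and let $\last(W)$ be its last vertex. After round $j$ we have, for each $W$, a walk $D_j(W)$ from a vertex $a_j(W)\in X$ to the first vertex of $W$, such that
\begin{itemize}
\item $D_j(W)$ is a concatenation of at most $2^j-1$ leaders, and
\item $a_j(W)$ and $\last(W)$ agree in their first $j$ digits.
\end{itemize}
Initially $D_0(W)$ has no edges. Write $W_j=D_j(W)\circ W$, and let $K_j$ be the congestion of the walks $W_j$.

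\paragraph{The Algorithm.}
In round $j+1$, group the walks by the vertex $a_j(W)$ together with the $(j+1)$-st digit of $\last(W)$. There are at most $b|X|$ groups. Each has size at most $K_j$, since the walks $W_j$ of a group share their first vertex. Apply Lemma~\ref{lem:balance} to the walks $W_j$. If it picks $W^\star_j$ from a group, make $W^\star$ a leader, and for every $W$ in this group set
\[
D_{j+1}(W)=(W^\star_j)^{-1}\circ D_j(W),\qquad a_{j+1}(W)=\last(W^\star).
\]

\paragraph{Correctness.}
The walk $D_{j+1}(W)$ consists of at most $2^j+(2^j-1)$ leaders. The vertices $\last(W^\star)$ and $\last(W)$ agree with $a_j(W)$ in the first $j$ digits, and with each other in the next digit. So both properties are preserved. After $s$ rounds we have $a_s(W)=\last(W)$, and we take $D_s(W)$ as the detour of $W$. Each round selects at most $b|X|$ leaders.

Every vertex of $W_{j+1}$ lies on $W_j$ or on $W^\star_j$, so Lemma~\ref{lem:balance} gives $K_{j+1}\le K_j+O(K_j\log n)$. The detours therefore have congestion at most $K_s\le K\cdot O(\log n)^s$.

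\paragraph{The Running Time.}
We have $\sum_W |W_{j+1}|\le \sum_W|W_j|+\sum_{\text{groups}}g\cdot|W^\star_j|$, where $g$ is the size of the group. To bound the last sum, store each $W_j$ as the list of the at most $2^j$ members of $\mathcal W$ that form it, together with its set of vertices. In our application all members of $\mathcal W$ obey one bound on their number of edges, but the general case needs one more remark. In each group, discard as candidates the walks $W_j$ with more than twice the average number of edges in the group. At least half of the group remains, so the cheapest remaining walk has at most twice the average price. The proof of Lemma~\ref{lem:balance} then applies with $9K$ in place of $5K$: the total payment is at most $2K\sum_v\price^*(v)$, while each $v\in V^+$ is paid at least $4K\cdot\price^*(v)$. With this choice the total number of edges at most triples in each round. The running time follows from \eqref{eq:params}.
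\end{proof}

\section{Low-Congestion Shortcuts}\label{sec:shortcuts}

The paths constructed in this section are the candidates for the edges of the sparsifier. Let $C=20s$.

\begin{theorem}[Shortcuts]\label{thm:shortcuts}
Let $G$ have $m$ edges and maximum degree at most $k$. In time $mk^{O(1)}$ we can compute a set of simple paths, called \emph{shortcuts}, with the following properties.
\begin{enumerate}
\item Every single edge is a shortcut, and every edge lies on $O(b\log^3 n)$ shortcuts.
\item Given a shortest $x$--$y$ path $P$, we can compute in time $O(|P|)+\log^{O(1)}n$ a sequence of $O(\log^4n)$ shortcuts that form an $x$--$y$ walk. This walk has length at most $C\cdot\dist_G(x,y)$, and all its vertices are within distance $\dist_G(x,y)$ of $x$.
\end{enumerate}
\end{theorem}

We start from a sparse neighborhood cover \cite{ABCP98} and include the usual ball-growing proof.

\begin{lemma}\label{lem:cover}
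For $G$ as above and any $\rho\ge1$, we can compute in time $mk^{O(1)}$ a collection of $O(b\log n)$ forests in $G$ whose trees have radius at most $5s\rho$. Each non-isolated vertex $x$ is assigned a tree that contains all vertices within distance $\rho$ of $x$.
\end{lemma}

\begin{proof}
Each phase builds one forest. It starts with $G'=G$ and with the set $Y$ of non-isolated vertices that have no tree yet. It maintains that the radius-$\rho$ ball in $G$ around each vertex of $Y$ lies inside $G'$.

While $Y$ is nonempty, pick $o\in Y$ and let $S_i$ be the ball of radius $i\rho$ around $o$ in $G'$. Find the least even $i\ge 0$ with
\[
|S_{i+2}|\le b|S_i|\qquad\text{and}\qquad |S_{i+2}\cap Y|\le b|S_i\cap Y| .
\]
Each failure multiplies one of two counts in $[1,b^s]$ by more than $b$, so $i\le4s$. Add the shortest-path tree of $S_{i+1}$ to the forest and assign it to the vertices of $S_i\cap Y$, whose balls it contains. Then delete $S_{i+1}$ from $G'$ and $S_{i+2}$ from $Y$. The ball of a vertex remaining in $Y$ avoids $S_{i+1}$, so the invariant is preserved.

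By the second inequality, a phase serves at least a $1/b$ fraction of the unserved vertices, so there are $O(b\log n)$ phases. By the first, Dijkstra's algorithm settles at most $b$ vertices per deleted vertex, so a phase takes time $O(mbk\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shortcuts}]
Apply Lemma~\ref{lem:cover} for the $O(\log n)$ relevant powers of two $\rho$. Decompose each tree into heavy paths \cite{ST83}, and number the edges along each heavy path. The shortcuts are the single edges of $G$ and the dyadic intervals of the heavy paths. An edge lies on $O(\log n)$ intervals in each forest, which proves Property~1.

Every tree path is a concatenation of $O(\log^2n)$ shortcuts, which can be found in polylogarithmic time. Given distinct connected vertices $z,z'$, take the least power of two $\rho\ge\dist_G(z,z')$. The tree assigned to $z$ contains a $z$--$z'$ path $\sigma(z,z')$ of length at most $10s\rho\le C\cdot\dist_G(z,z')$. Let $\sigma(z,z)$ be the trivial path.

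For Property~2, start at $z=x$ and repeat the following step until $z=y$. Let $z'$ be the last vertex of $P$ with $\dist_G(z,z')\le\dist_G(z,y)/C$. Follow $\sigma(z,z')$ and then the edge of $P$ that leaves $z'$, and let $z$ be the vertex reached.

Each step reduces $\dist_G(z,y)$ by at least a $1/C$ fraction, so there are $O(C\log n)=O(\log^2n)$ steps. The total length is at most $C\cdot\ell(P)$. Finally, $\sigma(z,z')$ has length at most $\dist_G(z,y)$, so it stays within distance $\dist_G(x,z)+\dist_G(z,y)=\dist_G(x,y)$ of $x$.
\end{proof}

\section{Dynamic Vertex Sparsifiers}\label{sec:sparsifier}

We now construct one level of the hierarchy. Note that it shrinks the graph by a factor $k/b^4$, while its recourse is only $b^5$ per update.

\begin{theorem}[Dynamic Vertex Sparsifiers]\label{thm:sparsifier}
Let $G$ be an online-batch dynamic graph that always has at most $N$ edges and maximum degree at most $\Delta\le k$. We can maintain a terminal set $T\subseteq V$ and a graph $H$ on $V$ with the following properties.
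\begin{enumerate}
\item \emph{(Balls)} Each vertex $x$ stores $r(x)=\dist_G(x,T)$. If this is finite, $x$ also stores a nearest terminal $p(x)$ and a shortest path to it. With $O(1)$ table lookups we can test whether $\dist_G(x,y)<r(x)$ and, if so, obtain this distance and a pointer to a shortest path.
\item \emph{(Stretch)} Each edge of $H$ stands for a fixed path in $G$ with the same endpoints, the same length, and at most $k$ edges. For $u,v\in T$ we have $\dist_H(u,v)\le\lambda\cdot\dist_G(u,v)$, where $\lambda=2^{O(st)}$.
\item \emph{(Size)} $H$ has at most $b^4N/k$ edges and maximum degree at most $b^2\Delta$.
\item \emph{(Recourse and time)} A batch $\pi$ causes recourse at most $b^5|\pi|$ in $H$ and takes time $|\pi|k^{O(t)}$.
\end{enumerate}
\end{theorem}

A batch is \emph{large} if $|\pi|>N/k$ and \emph{small} otherwise. On a large batch we update $G$, erase everything else, and start a new \emph{epoch}. The graph at the start of the current epoch is the \emph{base graph}, which is empty in the first epoch. We write $d$ for its metric and call its edges \emph{base edges}. Edges inserted later in the epoch are \emph{new edges}, even if they replace a deleted base edge.

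\subsection{Terminals and Balls}

At the start of an epoch, run Dijkstra's algorithm from each non-isolated vertex $x$ until it has settled $k$ vertices or the whole component. Let $\Gamma(x)$ be the settled set, and store $d(x,y)$ and a shortest path $P(x,y)$ for each $y\in\Gamma(x)$. For isolated $x$, let $\Gamma(x)=\{x\}$.

Initialize $T$ to a greedy hitting set of those sets $\Gamma(x)$ that have size $k$. Add to $T$ every vertex that lies in more than $k^2$ of the sets $\Gamma(x)$. There are at most $2N$ non-isolated vertices, so $|T|=O((N/k)\log n)$. Afterwards, \emph{each small batch adds the endpoints of all its edges to $T$}.

Define the radius $r(x)=d(x,T)$ and the ball $B(x)=\{y: d(x,y)<r(x)\}$. If $r(x)<\infty$, the pivot $p(x)$ is a nearest terminal in the base graph. We choose it inside $\Gamma(x)$ and change it only when a strictly nearer terminal appears.

\begin{observation}\label{obs:balls}
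The following hold throughout an epoch.
\begin{enumerate}
\item[(a)] Balls only shrink, $B(x)\subseteq\Gamma(x)$, and each vertex lies in at most $k^2$ of the sets $B(x)\cup\{x\}$.
\item[(b)] The values $r(x)$, $p(x)$ and $B(x)$ change only when a vertex of $B(x)$ becomes a terminal, and the new pivot is such a vertex.
\item[(c)] The edges incident to $B(x)$ are the same in $G$ as in the base graph. Hence so are $r(x)$, $B(x)$, and the shortest paths from $x$ to $B(x)\cup\{p(x)\}$.
\end{enumerate}
\end{observation}

\begin{proof}
The set $\Gamma(x)$ is a whole component or contains a terminal, so it contains $B(x)$ and, if $r(x)<\infty$, a nearest terminal. A terminal lies in no ball, and a non-terminal lies in at most $k^2$ sets $\Gamma(x)$. This gives (a), and (b) is immediate. For (c), every updated edge has two terminal endpoints, so none is incident to $B(x)$. Dijkstra's algorithm from $x$ thus behaves identically in both graphs until it reaches $p(x)$.
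\end{proof}

This gives Property~1 of Theorem~\ref{thm:sparsifier}, using a table indexed by the pairs $(x,y)$ with $y\in\Gamma(x)$.

\subsection{Demands and Routes}

At the start of an epoch, we also apply Theorem~\ref{thm:shortcuts} to the base graph. A shortcut \emph{dies} when one of its edges is deleted. From now on we view each shortcut as a single edge with the length of its path, so a walk made of shortcuts visits only their endpoints. \emph{The graph $H$ consists of the current new edges and some of the living shortcuts.} Within an epoch, a shortcut leaves $H$ only by dying.

\begin{definition}[Demands]\label{def:demand}
A \emph{demand} is a triple $q=(x,e,y)$, where $r(x)<\infty$ and $e=(x',y)$ is an undeleted base edge with $x'\in B(x)\cup\{x\}$. Its \emph{ends} are $x$ and $y$. Its \emph{length} is $\ell(q)=d(x,x')+\ell(e)$, and its \emph{weight} is $w(q)=r(x)+\ell(q)$.
\end{definition}

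Since $d(x,y)\le\ell(q)$, both ends have radius at most $w(q)$. By Observation~\ref{obs:balls}(a) and $\Delta\le k$, each vertex is an end of at most $2k^3$ demands.

\begin{lemma}\label{lem:direct}
For each demand $q=(x,e,y)$ we can compute in time $k^{O(1)}$ a \emph{direct walk} from $p(x)$ to $p(y)$ of length at most $2Cw(q)$. It consists of $O(\log^4n)$ living shortcuts, each of which has at most $k$ base edges. The direct walks of all demands have congestion $O(k^6)$.
\end{lemma}

\begin{proof}
Start with $P(x,p(x))^{-1}\circ P(x,x')\circ e\circ P(y,p(y))$, which has length $r(x)+\ell(q)+r(y)\le2w(q)$. Keep $e$ and the edges at the two pivots as single-edge shortcuts. What remains is at most three shortest paths, each from an end $z\in\{x,y\}$ to a vertex of $B(z)$. Replace them using Theorem~\ref{thm:shortcuts}(2). The replacements stay inside $B(z)$, so their shortcuts have at most $k$ edges. All the shortcuts are alive by Observation~\ref{obs:balls}(c) and the definition of $e$.

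A vertex $v$ on the direct walk is in or adjacent to $B(z)\cup\{z\}$ in the base graph, for some end $z$ of $q$. Given $v$, there are at most $(k+1)k^2$ choices of $z$, and then at most $2k^3$ choices of $q$.
\end{proof}

We cannot afford to put all direct walks into $H$. Instead, we run a \emph{repair} after every batch, large or small, to maintain the following. Let $\alpha_i=C\cdot2^{(s+6)i}$ and $K_i=k^{4i+6}$.

\begin{invariant}\label{inv:routes}
After the $i$-th repair of an epoch, each demand $q=(x,e,y)$ stores a \emph{route} $R(q)$. This is a walk from $p(x)$ to $p(y)$ made of at most $K_i$ shortcuts of $H$, with length at most $\alpha_iw(q)$. The routes have congestion at most $K_i$.
\end{invariant}

\subsection{Repair after a Batched Update}

Write $\alpha=\alpha_i$ and $K=K_i$, where $i\ge0$ is the number of earlier repairs in the epoch. In this subsection, $T',r',p',w'$ refer to the state after the batch, and $T,r,p,w,B,R$ to the state before it.

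\paragraph{Step 1: Find the Affected Demands.}
For a small batch $\pi$, update the terminals, balls and pivots. Apply the insertions and deletions of new edges to $H$, and remove the shortcuts that die. Let $Z=T'\setminus T$, and define the \emph{touched set}
\[
X=Z\ \cup\ \{p(u):u\in Z,\ r(u)<\infty\}\ \cup\ \{\text{endpoints of the shortcuts that die in this batch}\}.
\]
Theorem~\ref{thm:shortcuts}(1) gives $|X|=O(|\pi|\,b\log^3n)$.

A demand of the new state is \emph{affected} if one of its ends has a new pivot or its old route visits $X$. Any other demand was already a demand before the batch, with the same weight and pivots. Its route contains no dead shortcut, so it keeps that route.

For a large batch, $H$ is empty. We set $X=Z=T'$ and call every demand affected.

\paragraph{Step 2: Escape to the Touched Set.}
For a vertex $z$ with $r(z)<\infty$ whose pivot changes to $p'(z)\ne z$, let $q_z=(z,e,p'(z))$, where $e$ is the last edge of $P(z,p'(z))$. Since $p'(z)\in B(z)$, this was a demand before the batch, and $w(q_z)\le2r(z)$. Its old route leads from $p(z)$ to $p(p'(z))\in X$.

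\begin{claim}\label{claim:escape}
Let $q=(x,e,y)$ be affected, let $z$ be one of its ends, and let $\bar z$ be the other. There is an \emph{escape walk} from $p'(z)$ to $X$ that uses only living shortcuts of $H$ and has length at most $9\alpha w'(q)$. It is trivial or consists of at most one piece of $R(q)$ and one piece of $R(q_{\bar z})$.
\end{claim}

\begin{proof}
If $p'(z)\in Z$, take the trivial walk. Otherwise $p'(z)=p(z)$ and $r(z)=r'(z)\le w'(q)$. Whichever end $z$ is, we have $r(x)\le\ell(q)+r(z)$, and hence
\[
w(q)=r(x)+\ell(q)\le 2\ell(q)+w'(q)\le3w'(q).
\]
In particular $r(x)<\infty$, so $q$ was a demand before the batch.

Follow $R(q)$ from $p(z)$, and stop at the first vertex of $X$. Suppose there is none, so that we arrive at $p(\bar z)\notin X$. As $q$ is affected, the pivot of $\bar z$ has changed. Moreover $\bar z\notin Z$, since otherwise $p(\bar z)\in X$. So $q_{\bar z}$ is defined, and $w(q_{\bar z})\le2r(\bar z)\le2w(q)$. Continue along $R(q_{\bar z})$, which ends in $X$, and stop at the first vertex of $X$.

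Both endpoints of a shortcut that has just died are in $X$, so we stop before using one. The length is at most $\alpha w(q)+2\alpha w(q)\le9\alpha w'(q)$.
\end{proof}

\paragraph{Step 3: Sparsify.}
For each affected demand $q=(x,e,y)$, form an \emph{extended walk} with both endpoints in $X$. It follows the escape walk of $x$ backwards, then the direct walk of $q$ in the new state, and then the escape walk of $y$.

Split the affected demands into $O(\log n)$ classes by the value of $\lfloor\log_2w'(q)\rfloor$, and apply Theorem~\ref{thm:spanner} to the extended walks of each class. For each leader, add the shortcuts of its direct walk to $H$. Now all leaders, and hence all detours, lie in $H$. The new route of $q$ follows the escape walk of $x$, then the detour of the extended walk of $q$, and then the escape walk of $y$ backwards. Finally, discard the routes of demands that no longer exist.

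\begin{lemma}\label{lem:repair}
The repair establishes Invariant~\ref{inv:routes} for $i+1$ and adds at most $b|X|\log^{O(1)}n$ shortcuts to $H$.
\end{lemma}

\begin{proof}
There are at most $sb|X|$ leaders in each class, and each adds $O(\log^4n)$ shortcuts.

\emph{Length.} The extended walk of $q$ has length at most $(18\alpha+2C)w'(q)\le20\alpha w'(q)$. Weights within a class differ by a factor of at most $2$. So the new route of $q$ has length at most $(18+40\cdot2^s)\alpha w'(q)\le\alpha_{i+1}w'(q)$. Likewise, it has at most $4K+2^s(4K+O(\log^4n))\le K_{i+1}$ shortcuts.

\emph{Congestion.} Every vertex on the extended walk of $q=(x,e,y)$ lies on the direct walk of $q$ or on one of $R(q)$, $R(q_x)$, $R(q_y)$. The old route $R(q_z)$ is used in this way only by the at most $2k^3$ demands with end $z$, and distinct vertices $z$ have distinct demands $q_z$. So the extended walks have congestion at most $O(k^6)+K+2k^3K=O(k^3K)$.

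Each vertex of a new route lies on the corresponding extended walk or on its detour. Adding the unchanged routes and summing over the classes, the congestion is at most
\[
K+O(k^3K)\cdot O(\log n)^{s+1}\le k^4K=K_{i+1}
\]
by \eqref{eq:params}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sparsifier}}

It remains to verify Properties 2, 3 and 4.

\paragraph{The Stretch.}
A new edge in $H$ stands for itself, and every shortcut in $H$ is alive and has at most $k$ edges by Lemma~\ref{lem:direct}.

Let $P$ be a shortest path in $G$ between terminals $u$ and $v$. All its vertices have finite radius by Observation~\ref{obs:balls}(c). We cut $P$ into segments, starting at $x=u$. If the edge of $P$ leaving $x$ is new, it forms a segment by itself. This edge is in $H$, and its endpoints are their own pivots.

Otherwise, the segment runs to the first vertex $y$ after $x$ that is not in $B(x)$. Such a vertex exists because $v\notin B(x)$. By Observation~\ref{obs:balls}(c), the segment consists of base edges. If $e$ is the last one, then $q=(x,e,y)$ is a demand, and the segment has length at least $\ell(q)\ge d(x,y)\ge r(x)$. So $w(q)$ is at most twice the length of the segment.

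In both cases, $H$ joins the pivots of the two ends of the segment by a walk at most $2\alpha_t$ times as long as the segment. Concatenating these walks gives a walk from $p(u)=u$ to $p(v)=v$. Thus we may take $\lambda=2\alpha_t=2^{O(st)}$.

\paragraph{The Size and the Recourse.}
We use Lemma~\ref{lem:repair} and \eqref{eq:params}. After a large batch $|X|=O((N/k)\log n)$, so $H$ has at most $b^2N/k$ edges. A small batch removes $O(|\pi|\,b\log^3n)$ edges from $H$ and adds at most $|\pi|\,b^2\log^{O(1)}n$. Its recourse is therefore at most $b^3|\pi|\le b^3N/k$. Hence $H$ always has at most $(t+1)b^3N/k\le b^4N/k$ edges, and a large batch has recourse at most $2b^4N/k\le b^5|\pi|$.

Every shortcut ending at a vertex contains one of its at most $\Delta$ base edges. So the degrees in $H$ are at most $\Delta\cdot O(b\log^3n)+\Delta\le b^2\Delta$.

\paragraph{The Running Time.}
For each vertex we list the sets $\Gamma(x)$ and the routes that contain it, and for each base edge the shortcuts that contain it. A small batch changes $O(k^2|\pi|)$ balls and pivots, and at most $K_t|X|$ routes visit $X$. So at most $|\pi|k^{O(t)}$ demands become affected or disappear, and the lists let us find them within the same bound. All walks involved have $k^{O(t)}$ shortcuts, so the repair takes time $|\pi|k^{O(t)}$. For a large batch, erasing and rebuilding take time $Nk^{O(t)}\le|\pi|k^{O(t)}$. \qed

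\section{Fully Dynamic Distance Oracles}\label{sec:oracle}

We now prove the detailed form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:detailed}
Let $G$ be an undirected graph with at most $n$ vertices and polynomially bounded positive integer edge lengths. It has initial size $m_0$ and undergoes insertions and deletions of edges and of isolated vertices. For every $\eps\in[1/\log^{1/10}n,\,1]$, there is a deterministic oracle with initialization time $O(m_0n^\eps)$ and worst-case update time $O(n^\eps)$. Given $u$ and $v$, it returns in time $O(1/\eps^3)$ a value $\widetilde d$ with
\[
\dist_G(u,v)\le\widetilde d\le2^{O(1/\eps^7)}\dist_G(u,v).
\]
In particular, $\widetilde d=\infty$ exactly when $u$ and $v$ are disconnected. If they are connected, it can also report
\begin{itemize}
\item a $u$--$v$ walk $P$ of length at most $2^{O(1/\eps^7)}\dist_G(u,v)$ in additional time $O(|P|)$, and
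\item a simple $u$--$v$ path $P$ of length at most $2^{O(1/\eps^8)}\dist_G(u,v)$ in additional time $O(|P|\,n^\eps)$.
\end{itemize}
\end{theorem}

Updates of isolated vertices only take or release a name in $\{0,\dots,n-1\}$, so we ignore them.

\subsection{Online-Batch Distance Oracles}

\begin{lemma}\label{lem:batch}
There is an online-batch distance oracle with approximation $A=2^{O(1/\eps^7)}$ that handles a batch $\pi$ in time $|\pi|n^{O(\eps)}$ and a query in time $O(L)$. After a finite answer $\widetilde d$, it can report a $u$--$v$ walk $P$ with $\ell(P)\le\widetilde d$ in time $O(L(|P|+1))$. Queries do not modify the data structure.
\end{lemma}

\begin{proof}
We first reduce the degrees and then apply Theorem~\ref{thm:sparsifier} repeatedly.

\paragraph{The Oracle.}
The name of an input vertex has $s/3$ digits in base $b$. Replace each vertex $u$ by the trie of the names of its neighbors, with root $u$ and edges of length $1$. Replace each edge $(u,v)$ by an edge of the same length between leaf $v$ in the trie of $u$ and leaf $u$ in the trie of $v$.

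The resulting graph $G_0$ has at most $2nb^{s/3}\le n^3$ possible vertices, at most $n^3$ edges, and maximum degree at most $b+1$. An update to $G$ changes at most $2s/3+1\le s$ edges of $G_0$. For input vertices $u,v$ we have
\[
\dist_G(u,v)\le\dist_{G_0}(u,v)\le s\cdot\dist_G(u,v).
\]

For $0\le j<L$, let $G_{j+1}$ be the sparsifier of $G_j$ from Theorem~\ref{thm:sparsifier}, with
\[
N_j=n^3(b^4/k)^j\qquad\text{and}\qquad\Delta_j=b^{2j+2}\le k .
\]
Denote the radii and pivots of this level by $r_j$ and $p_j$. Edge lengths grow by a factor of at most $k^L=n^{O(1)}$ over all levels, so they remain polynomially bounded. Since $k/b^4\ge b^{4L}\ge n^{4\eps^2}$, we have $N_L<1$, and $G_L$ has no edges.

A batch $\pi$ induces one batch of size at most $sb^{5j}|\pi|$ in $G_j$. It therefore takes total time $L\cdot sb^{5L}|\pi|\cdot k^{O(t)}=|\pi|n^{O(\eps)}$.

\paragraph{The Query Algorithm.}
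We return $\Query_0(u,v)$, where $\Query_j(u,v)$ applies the first rule that fits.
\begin{enumerate}
\item If $u=v$, return $0$.
\item If $j=L$, return $\infty$.
\item If $\dist_{G_j}(u,v)<r_j(u)$, return $\dist_{G_j}(u,v)$.
\item If $r_j(u)=\infty$ or $r_j(v)=\infty$, return $\infty$.
\item Return $r_j(u)+\Query_{j+1}(p_j(u),p_j(v))+r_j(v)$.
\end{enumerate}
This takes $O(1)$ time per level.

\paragraph{Correctness.}
Edges of $G_{j+1}$ stand for paths in $G_j$. So, by induction, a finite value of $\Query_j(u,v)$ is the length of a $u$--$v$ walk in $G_j$.

We show by downward induction on $j$ that the value is at most $(7\lambda)^{L-j}\delta$, where $\delta=\dist_{G_j}(u,v)$. We may assume $\delta<\infty$. The first three rules are exact. If they do not apply, then $r_j(u)\le\delta$ and $r_j(v)\le\delta+r_j(u)\le2\delta$, so the fifth rule is used. The two pivots are at distance at most $4\delta$ in $G_j$, and hence at most $4\lambda\delta$ in $G_{j+1}$. The value is thus at most
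\[
3\delta+(7\lambda)^{L-j-1}\cdot4\lambda\delta\le(7\lambda)^{L-j}\delta .
\]
We obtain $A=s(7\lambda)^L=2^{O(stL)}=2^{O(1/\eps^7)}$.

\paragraph{Path Reporting.}
A finite answer is the total length of $O(L)$ stored paths. Replacing their edges recursively by the paths they stand for gives a walk in $G_0$. Dropping the trie edges then gives the walk $P$ in $G$.

To avoid spending time on trie edges, call an edge of $G_0$ \emph{real} if it is not a trie edge, and call an edge of $G_{j+1}$ real if its path contains a real edge. Keep with each stored path the sublist of its real edges, and unfold only these sublists. Every edge we visit then contributes at least one edge to $P$, so we visit at most $|P|$ edges per level.
\end{proof}

\subsection{From Batches to Worst-Case Update Time}

Let $\beta$ be the power of two in $[n^\eps,2n^\eps)$.

\begin{lemma}\label{lem:worstcase}
The oracle of Lemma~\ref{lem:batch} can be made fully dynamic, with initialization time $m_0n^{O(\eps)}$ and worst-case update time $n^{O(\eps)}$. Queries and path reporting slow down by a factor of $O(1/\eps)$.
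\end{lemma}

\begin{proof}
The batch oracle uses an initially zero memory with $n^{O(1)}$ addresses. Store this memory in a $\beta$-ary trie of depth $O(1/\eps)$, where a missing subtree represents zeros. A read takes time $O(1/\eps)$. A write copies one root-to-leaf path in time $O(\beta/\eps)$ and leaves the old trie intact. We can therefore keep many \emph{versions} of the oracle, and apply a batch to any of them without destroying it.

\paragraph{The Schedule.}
At initialization, insert the initial edges as one batch, and let $\mathcal V_i(0)$ denote this version for every $i$. For $0\le i<t$ and each positive multiple $\tau$ of $\beta^i$, we build a version $\mathcal V_i(\tau)$ that represents the graph after update $\tau$. The work is spread evenly over the updates $\tau,\dots,\tau+\beta^i-1$.
\begin{itemize}
\item For $i=t-1$, insert all edges of this graph into the empty oracle as one batch. There are at most $n^2\le\beta^{t-1}$ of them. Their list is computed from the previous such list and the log of the updates.
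\item For $i<t-1$, let $\tau'$ be the largest multiple of $\beta^{i+1}$ that is at most $\max\{\tau-\beta^{i+1},0\}$. The version $\mathcal V_{i+1}(\tau')$ is already complete. Apply to it, as one batch, the net effect of the updates $\tau'+1,\dots,\tau$. This batch has size less than $2\beta^{i+1}$.
\end{itemize}

\paragraph{The Analysis.}
The version $\mathcal V_i(\tau)$ has received at most $t-i\le t$ batches. Building it takes time $\beta^{i+1}n^{O(\eps)}$, which is $n^{O(\eps)}$ per update, and at most $t$ versions are under construction at once. The version $\mathcal V_0(\tau)$ is completed during update $\tau$, and it answers the queries until the next update.

For $\tau>0$, induction on $i$ shows that $\mathcal V_i(\tau)$ and all versions derived from it are out of use after update $\tau+4\beta^i$. At that point we append the list of its trie nodes to a free list in constant time, so the space stays polynomial.
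\end{proof}

Distance queries now take time $O(L/\eps)=O(1/\eps^3)$.

\subsection{Reporting Paths}

Assume that $u\ne v$ are connected. Lemmas~\ref{lem:batch} and~\ref{lem:worstcase} give a walk $P$ with $\ell(P)\le\widetilde d$ in time $O(|P|/\eps^3)$. As in \cite{HLS24}, we can move the factor $1/\eps^3$ into the approximation by traversing each edge $2/\eps^3+1$ times, back and forth. This gives the first item of Theorem~\ref{thm:detailed}.

For simple paths we follow \cite{Chu21,HLS24}. For each integer $i$ with $|i|=O(\log n)$, maintain a further oracle on the graph $G^{[i]}$ obtained by adding $2^i$ to every edge length, with lengths rescaled to integers. Let $\Lambda_z=(2A)^{1/\eps-z}\,\widetilde d$ for $0\le z\le1/\eps$. In round $z=1,2,\dots$, choose $i$ with $2^i\le\Lambda_z/\beta^z<2^{i+1}$ and query $(u,v)$ in $G^{[i]}$. Stop if the answer is at most $2A\Lambda_z=\Lambda_{z-1}$.

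Round $z$ stops whenever $G$ has a $u$--$v$ path with length at most $\Lambda_z$ and at most $\beta^z$ edges, since such a path has length at most $2\Lambda_z$ in $G^{[i]}$. For $z=1/\eps$, a shortest path qualifies, so some round stops.

In that round, report the walk of Lemma~\ref{lem:batch} in $G^{[i]}$. It has length at most $\Lambda_{z-1}$, and hence at most $\Lambda_{z-1}/2^i\le4A\beta^z$ edges. Erase its cycles to obtain a simple path $P$ with
\[
\ell_G(P)\le\Lambda_{z-1}\le\Lambda_0\le2^{O(1/\eps^8)}\dist_G(u,v).
\]
We have $|P|\ge\beta^{z-1}$. This is trivial for $z=1$, and otherwise holds because round $z-1$ did not stop. So the time is $A\beta^z\log^{O(1)}n=|P|\,n^{O(\eps)}$ by \eqref{eq:params}.

Finally, run the whole construction with $1/\lceil c_0/\eps\rceil$ in place of $\eps$, for a sufficiently large constant $c_0$. Every factor $n^{O(\eps)}$ becomes $O(n^\eps)$, which completes the proof of Theorems~\ref{thm:detailed} and~\ref{thm:main}. \qed

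\begin{thebibliography}{FGNS23}\small

\bibitem[AAF+97]{AAF+97} J.~Aspnes, Y.~Azar, A.~Fiat, S.~Plotkin, and O.~Waarts. On-line routing of virtual circuits with applications to load balancing and machine scheduling. \emph{J. ACM}, 44(3), 1997.

\bibitem[ABCP98]{ABCP98} B.~Awerbuch, B.~Berger, L.~Cowen, and D.~Peleg. Near-linear time construction of sparse neighborhood covers. \emph{SIAM J. Comput.}, 28(1), 1998.

\bibitem[ASZ20]{ASZ20} A.~Andoni, C.~Stein, and P.~Zhong. Parallel approximate undirected shortest paths via low hop emulators. In \emph{STOC}, 2020.

\bibitem[BCK+23]{BCK+23} J.~van den Brand, L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst Gutenberg, S.~Sachdeva, and A.~Sidford. A deterministic almost-linear time algorithm for minimum-cost flow. In \emph{FOCS}, 2023. arXiv:2309.16629.

\bibitem[BSS22]{BSS22} S.~Bhattacharya, T.~Saranurak, and P.~Sukprasert. Simple dynamic spanners with near-optimal recourse against an adaptive adversary. In \emph{ESA}, 2022. arXiv:2207.04954.

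\bibitem[Che18]{Che18} S.~Chechik. Near-optimal approximate decremental all pairs shortest paths. In \emph{FOCS}, 2018.

\bibitem[Chu21]{Chu21} J.~Chuzhoy. Decremental all-pairs shortest paths in deterministic near-linear time. In \emph{STOC}, 2021.

\bibitem[CKL+22]{CKL+22} L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst Gutenberg, and S.~Sachdeva. Maximum flow and minimum-cost flow in almost-linear time. In \emph{FOCS}, 2022.

\bibitem[CP25]{CP25} J.~Chuzhoy and M.~Parter. Fully dynamic algorithms for graph spanners via low-diameter router decomposition. In \emph{SODA}, 2025. arXiv:2601.20718.

\bibitem[CZ23]{CZ23} J.~Chuzhoy and R.~Zhang. A new deterministic algorithm for fully dynamic all-pairs shortest paths. In \emph{STOC}, 2023.

\bibitem[DSST89]{DSST89} J.~R. Driscoll, N.~Sarnak, D.~D. Sleator, and R.~E. Tarjan. Making data structures persistent. \emph{J. Comput. Syst. Sci.}, 38(1), 1989.

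\bibitem[FGNS23]{FGNS23} S.~Forster, G.~Goranci, Y.~Nazari, and A.~Skarlatos. Bootstrapping dynamic distance oracles. In \emph{ESA}, 2023.

\bibitem[GP17]{GP17} O.~Grossman and M.~Parter. Improved deterministic distributed construction of spanners. In \emph{DISC}, 2017. arXiv:1708.01011.

\bibitem[HLS24]{HLS24} B.~Haeupler, Y.~Long, and T.~Saranurak. Dynamic deterministic constant-approximate distance oracles with $n^\eps$ worst-case update time. In \emph{FOCS}, 2024. arXiv:2402.18541.

\bibitem[JS21]{JS21} W.~Jin and X.~Sun. Fully dynamic $s$-$t$ edge connectivity in subpolynomial time. In \emph{FOCS}, 2021.

\bibitem[KMP24]{KMP24} R.~Kyng, S.~Meierhans, and M.~Probst Gutenberg. A dynamic shortest paths toolbox: Low-congestion vertex sparsifiers and their applications. In \emph{STOC}, 2024. arXiv:2311.06402.

\bibitem[KMZ25a]{KMZ25a} R.~Kyng, S.~Meierhans, and G.~Z\"ocklein. Bootstrapping dynamic APSP via sparsification. In \emph{ESA}, 2025. arXiv:2408.11375.

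\bibitem[KMZ25b]{KMZ25b} R.~Kyng, S.~Meierhans, and G.~Z\"ocklein. A simple dynamic spanner via APSP. In \emph{ICALP}, 2025. arXiv:2408.11368.

\bibitem[NSW17]{NSW17} D.~Nanongkai, T.~Saranurak, and C.~Wulff-Nilsen. Dynamic minimum spanning forest with subpolynomial worst-case update time. In \emph{FOCS}, 2017.

\bibitem[ST83]{ST83} D.~D. Sleator and R.~E. Tarjan. A data structure for dynamic trees. \emph{J. Comput. Syst. Sci.}, 26(3), 1983.

\bibitem[TZ05]{TZ05} M.~Thorup and U.~Zwick. Approximate distance oracles. \emph{J. ACM}, 52(1), 2005.

\end{thebibliography}

\end{document}
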